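\documentclass{amsart}
\usepackage{amscd,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\conn}[1]{\lvert #1 \rvert}

\begin{document}

\title[Vanishing lines without convergence]
{Vanishing lines are generic, with or without convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adams spectral sequence, vanishing line, generic,
Cartan--Eilenberg system}
\subjclass[2020]{55T15, 55P42}

\begin{abstract}
We give a short proof of the theorem of Hopkins, Palmieri and Smith
that vanishing lines in generalized Adams spectral sequences are
generic. It takes no limits, and so needs neither completeness of the
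spectra nor any condition on the ring spectrum.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This note answers two questions raised by a theorem of Hopkins,
Palmieri and Smith \cite[Theorem 1.3]{hps}. They showed that, for a
suitable ring spectrum $E$, the $E$--complete spectra whose $E$--based
Adams spectral sequence acquires a vanishing line of a given slope at
some finite term form a thick subcategory.

Their proof passes from the spectral sequence to the homotopy groups
of the stages of the Adams tower, argues there, and passes back. The
first passage is a convergence argument, with $\varprojlim$ and
$\varprojlim^{1}$. Yet a vanishing line is a property of the spectral
sequence alone. Does convergence have to enter? It does not, and the
proof is shorter without it.

The $E_{r}$--terms of a cofibration $X \to Y \to Z$ do not in general
form an exact sequence. Can one still show that a single group in the
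spectral sequence for $Y$ is zero by inspecting finitely many groups
for $X$ and $Z$? Lemma~\ref{lemma-cofibration} does this, using only
groups in the same stem, and the theorem follows directly from it.

We use the terminology of \cite{hps}.

\begin{definition}
Call a property of spectra \emph{generic} when it passes to retracts,
and passes from any two terms of a cofibration to the remaining one.
\end{definition}

For a noncontractible finite spectrum $W$, let $\conn{W}$ denote its
connectivity. Call $X$ \emph{$E$--complete} when the homotopy limit of
its Adams tower is contractible; the tower is recalled in
Section~\ref{sec-proof}. We prove the following.

\begin{theorem}\label{thm-main}
Let $E$ be any spectrum with a map $S^{0} \to E$, let $E_{r}^{s,t}(-)$
be the $E$--based Adams spectral sequence, and let $m$ be a real number.
Each of these properties of a spectrum $X$ is generic.
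\begin{itemize}
\item[\textup{(i)}] For some integer $r \geq 1$ and some real $b$, the
group $E_{r}^{s,t}(X)$ is zero whenever $s \geq m(t-s)+b$.
\item[\textup{(ii)}] For some integer $r \geq 1$ and some real $b$, the
group $E_{r}^{s,t}(X \wedge W)$ is zero whenever $W$ is finite and
noncontractible and $s \geq m(t-s-\conn{W})+b$.
\end{itemize}
Both remain generic if $X$ is also required to be $E$--complete.
\end{theorem}

\begin{remark}\label{remark-main}
\leavevmode
\begin{itemize}
\item[(a)] The theorem of \cite{hps} is the last assertion, for ring
spectra satisfying \cite[Condition 1.2]{hps}. Contractible $W$ impose
no condition in (ii).
\item[(b)] The proof is effective. If $X \to Y \to Z$ is a cofibration,
and $X$ and $Z$ satisfy (i) with the numbers $(r,b)$ and $(r',b')$, then
$Y$ satisfies it with
\[
\bigl(r+r'-1,\ \max(b+r'-1,\,b')\bigr).
\]
The same holds for (ii).
\item[(c)] We use a compatible choice of the quotients in a tower,
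which for spectra is supplied by mapping telescopes. It is observed in
\cite{hps} that the argument there extends to axiomatic stable homotopy
categories. We make no claim about such categories when they have no
underlying model.
\end{itemize}
\end{remark}

Here is how the proof relates to earlier work. The diagram chase in
Lemma~\ref{lemma-cofibration} is that of \cite[Lemma 2.1]{hps}, a form
of the ghost lemma \cite{kelly,christensen}, and the term $r+r'-1$ can
also be read off from \cite{hps}. The change is to run the chase on the
quotients $F_{p}/F_{q}$ of the tower rather than on its stages. By the
description of a spectral sequence due to Cartan and Eilenberg
\cite[XV.7]{cartan-eilenberg}, the $E_{r}$--term is the image of a map
between homotopy groups of such quotients, so the chase now ends with
exactly the statement we want. Its input is Lemma~\ref{lemma-range}, a
finite version of the successive approximation familiar from
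convergence proofs (see \cite{boardman}). This removes the auxiliary
conditions of \cite[Section 3]{hps} and the comparison
\cite[Lemma 3.3]{hps}, with its four implications, its cases according
to the slope, and its inverse limits. It also removes
Spanier--Whitehead duality: part (ii) follows from the estimates for
part (i).

Burklund, Hahn and Senger \cite[Section 11]{bhs} give another approach,
through synthetic spectra. There the chase is applied to
$\tau$--power torsion. To return to ordinary spectra one must compare
synthetic homotopy groups with the Adams spectral sequence, and bound
the failure of the synthetic analogue functor to preserve cofibrations.
Neither step has a counterpart here. For the relation between
horizontal vanishing lines and thick subcategories of towers, see
Mathew \cite[Section 3]{mathew}.

Finally, a standard example, not needed for the proof, shows that the
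numbers for (i) in Remark~\ref{remark-main}(b) are attained. Take
$E=H\mathbf{F}_{p}$ and $m=0$. For $a \geq 2$, the $E_{2}$--term for
$H\Z/p^{a}$ consists of two infinite towers starting in filtration
zero, in stems $0$ and $1$, and they are joined by $d_{a}$ (compare
\cite{may-milgram}). The least integers for which (i) holds are
therefore $(r,b)=(a+1,a)$. Applied to the cofibration
$H\Z/p^{a} \to H\Z/p^{a+c} \to H\Z/p^{c}$ with $a,c \geq 2$, the formula
gives $(a+c+1,a+c)$, which is the least pair for the middle term.

\section{Quotients of stages in towers}\label{sec-towers}

This section contains two lemmas about an arbitrary tower
\[
\cdots \subseteq F_{s+1} \subseteq F_{s} \subseteq F_{s-1}
\subseteq \cdots \qquad (s \in \Z)
\]
of CW spectra and subspectra. We specialize to the Adams tower in
Section~\ref{sec-proof}.

A spectrum $X$ defines a homology theory $X_{*}(-)=\pi_{*}(- \wedge X)$.
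Applying it to the tower gives an exact couple, and so a spectral
sequence with $E_{1}^{s,t}(X) = X_{t-s}(F_{s},F_{s+1})$. Fix a stem $n$
for the rest of the section, and abbreviate
\[
E_{r}^{s}(X) = E_{r}^{s,s+n}(X), \qquad
X(p,q) = X_{n}(F_{p},F_{q}) \quad (p \leq q).
\]
Inclusions of pairs induce maps $X(p,q) \to X(p',q')$ for $p \geq p'$
and $q \geq q'$. They are natural in $X$ and compatible with
composition.

We need the classical formula
\begin{equation}\label{eqn-image}
E_{a+1}^{s}(X) \cong \im\bigl(X(s,s+a+1) \to X(s-a,s+1)\bigr)
\qquad (a \geq 0);
\end{equation}
see \cite[XV.7]{cartan-eilenberg} or
\cite[Sections 4 and 7]{helle-rognes}. For completeness we recall why
it holds. The left side is $C/B$, for subgroups
$B \subseteq C \subseteq X(s,s+1)$. The cycles $C$ are the classes whose
boundary lifts from $X_{n-1}(F_{s+1})$ to $X_{n-1}(F_{s+a+1})$, and $B$
is the image of $\ker(X_{n}(F_{s}) \to X_{n}(F_{s-a}))$. The exact
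sequences of pairs and triples give
\begin{align*}
C &= \ker\bigl(X(s,s+1) \xrightarrow{\partial}
       X_{n-1}(F_{s+1},F_{s+a+1})\bigr) \\
  &= \im\bigl(X(s,s+a+1) \to X(s,s+1)\bigr), \\
B &= \im\bigl(X_{n+1}(F_{s-a},F_{s}) \xrightarrow{\partial}
       X(s,s+1)\bigr) \\
  &= \ker\bigl(X(s,s+1) \to X(s-a,s+1)\bigr),
\end{align*}
and \eqref{eqn-image} follows.

Thus the vanishing of $E_{a+1}$ in one filtration says that a certain
map is zero. The first lemma extends this to an interval of
filtrations.

\begin{lemma}\label{lemma-range}
Let $a \geq 0$ and $p<q$. If $E_{a+1}^{j}(X)=0$ for $p \leq j<q$, then
the map $X(p,q+a) \to X(p-a,q)$ is zero.
\end{lemma}

\begin{proof}
For $p \leq j \leq q$, consider the exact sequence of a triple
\[
X(j,q+a) \to X(p-a,q+a) \to X(p-a,j).
\]
Let $I_{j}$ be the image of the first map, which is also the kernel of
the second. For $j<q$, the middle map in
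\[
X(j,q+a) \to X(j,j+a+1) \to X(j-a,j+1) \to X(p-a,j+1)
\]
is zero by \eqref{eqn-image}. So the composite is zero, and this says
that $I_{j} \subseteq I_{j+1}$. Hence $I_{p} \subseteq I_{q}$, which is
the assertion.
\end{proof}

\begin{lemma}\label{lemma-cofibration}
Let $X \to Y \to Z$ be a cofibration, and let $a,c \geq 0$. If
\[
E_{a+1}^{j}(X)=0 \ \text{ for } s-c \leq j \leq s, \qquad
E_{c+1}^{j}(Z)=0 \ \text{ for } s \leq j \leq s+a,
\]
then $E_{a+c+1}^{s}(Y)=0$.
\end{lemma}

\begin{proof}
Smashing with $F_{p}/F_{q}$ preserves cofibrations, so this commutative
diagram has exact rows:
\[
\begin{CD}
 @. Y(s,s+a+c+1) @>>> Z(s,s+a+c+1) \\
@. @VVV @VV{0}V \\
X(s-c,s+a+1) @>>> Y(s-c,s+a+1) @>>> Z(s-c,s+a+1) \\
@VV{0}V @VVV @. \\
X(s-a-c,s+1) @>>> Y(s-a-c,s+1) @.
\end{CD}
\]
The two marked maps are zero by Lemma~\ref{lemma-range}, applied to $X$
with $(p,q)=(s-c,s+1)$, and to $Z$ with $(p,q)=(s,s+a+1)$ and $c$ in
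place of $a$. Take a class at the top of the middle column. Its image
in the center maps to zero on the right, so it comes from the left, and
so it maps to zero at the bottom. The middle column therefore has zero
composite. By \eqref{eqn-image}, the image of that composite is
$E_{a+c+1}^{s}(Y)$.
\end{proof}

\section{The Adams tower and the proof of Theorem~\ref{thm-main}}
\label{sec-proof}

It remains to apply Lemma~\ref{lemma-cofibration} in each stem. Write
$\overline{E}$ for the fiber of $S^{0} \to E$. The map
$\overline{E} \to S^{0}$ makes the spectra
$F_{s}=\overline{E}^{\wedge s}$, $s \geq 0$, into a tower. Replacing each
$F_{s}$ by the mapping telescope of $\cdots \to F_{s+1} \to F_{s}$, which
is equivalent to $F_{s}$, we may assume that the maps are inclusions of
CW subspectra. Put $F_{s}=F_{0}$ for $s<0$. Then $F_{\bullet} \wedge X$
is the \emph{Adams tower} of $X$, and the spectral sequence of
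Section~\ref{sec-towers} is by definition the \emph{$E$--based Adams
spectral sequence} \cite[III.15]{adams}. It is zero for $s<0$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Say that $X$ \emph{satisfies $(r,b)$} if (i) holds with these numbers.
We claim the following.
\begin{itemize}
\item[(1)] If $X$ satisfies $(r,b)$, then each retract of $X$ satisfies
$(r,b)$, and $\Sigma^{\pm 1}X$ satisfies $(r,b \mp m)$.
\item[(2)] If $X \to Y \to Z$ is a cofibration, $X$ satisfies $(r,b)$,
and $Z$ satisfies $(r',b')$, then $Y$ satisfies
$(r+r'-1,\max(b+r'-1,b'))$.
\end{itemize}
Claim (1) holds because $E_{r}^{s,t}$ is a functor and
$E_{r}^{s,t}(\Sigma^{\pm 1}X) \cong E_{r}^{s,t \mp 1}(X)$. For (2), put
$n=t-s$, $a=r-1$ and $c=r'-1$. If $s \geq mn+\max(b+c,b')$, then
$s-c \geq mn+b$ and $s \geq mn+b'$. So Lemma~\ref{lemma-cofibration}
applies, and gives $E_{r+r'-1}^{s,t}(Y)=0$.

Any term of a cofibration can be rotated into the middle position, at
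the cost of suspending or desuspending one of the others. Hence (1) and
(2) show that (i) is generic.

Property (ii), with the numbers $(r,b)$, says that each $X \wedge W$
satisfies $(r,b-m\conn{W})$. Smashing with $W$ preserves retracts,
suspensions and cofibrations. Moreover, subtracting $m\conn{W}$ from
the given intercepts in (1) and (2) subtracts $m\conn{W}$ from the
resulting ones. So (1) and (2) hold for (ii) with the same numbers, and
(ii) is generic.

Lastly, the functor $X \mapsto \holim_{s}(F_{s} \wedge X)$ preserves
retracts and cofibrations, so $E$--completeness is generic. The
conjunction of two generic properties is generic, which gives the final
assertion.
\end{proof}

\end{document}
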